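# One estimator for every loss and every derivative: exact adaptive rates for anisotropic density estimation and deconvolution on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact order of the minimax $L_p$-risk for estimating a bounded density on $\mathbb R^d$, or any of its partial derivatives, over every anisotropic Nikol'skii class. The observations may be direct, contaminated or convolved. A single estimator of the density of the observations attains all these rates: one only has to deconvolve and differentiate it. It knows neither the class, the loss, the derivative nor the noise. This solves an open problem of Lepski and Willer, and Lepski's Problem IV for bounded densities. The lower bounds conjectured to be sharp are indeed sharp, except on two critical surfaces, where we determine the additional power of $\log n$.

## 1. The problem and the result

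### 1.1 Setting

Fix $\beta\in(0,\infty)^d$, $r\in[1,\infty]^d$, $L,M>0$ and an integer $\ell>\max_i\beta_i$. Let $\mathcal N$ be the class of probability densities $f$ on $\mathbb R^d$ with
$$\|f\|_\infty\le M,\qquad \|\Delta^\ell_{h,i}f\|_{r_i}\le L|h|^{\beta_i}\quad(h\in\mathbb R,\ 1\le i\le d).$$
Here $\Delta^\ell_{h,i}$ is the $\ell$-th difference with step $h$ in the variable $x_i$. The customary bound on $\|f\|_{r_i}$ is automatic, since $\|f\|_{r_i}\le M^{1-1/r_i}$.

We observe i.i.d. $Z_1,\dots,Z_n$ with density $q=G*f$. The probability measure $G$ is known and satisfies one of the following conditions, where $\mathcal F$ denotes the Fourier transform.

* **(G0)** $G$ has a convolution inverse that is a finite signed measure. In this case put $\mu=0\in\mathbb R^d$.
* **(G1)** For some $\mu\in[0,\infty)^d$ and all $\alpha\in\{0,1\}^d$, the derivative $\partial^\alpha\mathcal FG$ is continuous, and
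$$|\mathcal FG(t)|\ge c\prod_i(1+|t_i|)^{-\mu_i},\qquad |\partial^\alpha \mathcal FG(t)|\le C\prod_i(1+|t_i|)^{-\mu_i-\alpha_i}.$$

Condition (G0) covers direct observations. By Wiener's lemma it also covers contamination $G=(1-\alpha)\delta_0+\alpha g$, for any $\alpha\in[0,1)$ and any density $g$ such that $\mathcal FG$ has no zeros. Condition (G1) covers, for example, independent Laplace or Gamma errors.

We estimate $\partial^mf$, $m\in\mathbb N_0^d$, in $L_p(\mathbb R^d)$, $1\le p\le\infty$.

### 1.2 Main theorem

Put $\gamma_i=2\mu_i+1$ and
$$H=\sum_i\frac{\gamma_i}{\beta_i},\quad R=\sum_i\frac{\gamma_i}{\beta_ir_i},\quad H_0=\sum_i\frac1{\beta_i},\quad R_0=\sum_i\frac1{\beta_ir_i},\quad A=1-\sum_i\frac{m_i}{\beta_i}.$$
Define
$$\tau_0=-\frac{(1-R_0)_+}{H_0},\qquad \tau_1=\frac R{2+H},\qquad \tau_2=\frac{R+1}{2+H},$$
so that $\tau_0<\tau_1<\tau_2<1$. If $A>0$, put
$$\tau=\frac1A\Big(\frac1p-\sum_i\frac{m_i}{\beta_ir_i}\Big),\quad \nu=\frac A{2+H},\quad w_i=\frac{m_i+\nu\gamma_i}{\beta_i},\quad \Lambda=\sum_{i:\ 1/r_i\ne\tau}\frac{w_i}{r_i}.$$
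For $m=0$ we have simply $A=1$ and $\tau=1/p$. The rate is
$$
\varphi_n=\begin{cases}
(\log n/n)^{\nu(\tau-\tau_0)/(\tau_1-\tau_0)},&\tau_0<\tau<\tau_1\quad\text{(sparse zone)},\\
(\log n/n)^{\nu}(\log n)^{\Lambda},&\tau=\tau_1,\\
n^{-\nu},&\tau_1<\tau<\tau_2\quad\text{(dense zone)},\\
n^{-\nu}(\log n)^{\Lambda},&\tau=\tau_2,\\
n^{-\nu(1-\tau)/(1-\tau_2)},&\tau_2<\tau<1\quad\text{(tail zone)}.
\end{cases}
$$

Let $\mathcal D=\partial^mG^{-1}$, defined on band-limited functions as a Fourier multiplier. Section 2 constructs a band-limited estimator $\hat q$ from the data and one numerical constant $\kappa$. For vectors, $|\cdot|$ is the sum of the absolute values of the coordinates.

**Theorem.** *Let $Q>0$ and $\kappa\ge\kappa_0(Q,d)$. The following statements hold for all large $n$, with constants $c,C>0$ independent of $n$ and $f$.*

**(a)** *Suppose $A>0$ and $\tau_0<\tau<1$. For every $f\in\mathcal N$, on an event $\Omega$ of probability at least $1-n^{-Q}$,*
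$$\|\mathcal D\hat q-\partial^mf\|_p\le C\varphi_n .$$
*Given $q$, the same event serves for all classes and all $p,m,G$. If $s\ge1$ and $Q\ge s(3+|m|+|\mu|)$, then also*
$$\sup_{f\in\mathcal N}\big(\mathbb E\|\mathcal D\hat q-\partial^mf\|_p^s\big)^{1/s}\le C\varphi_n .$$

**(b)** *Suppose $A>0$ and $\tau_0<\tau<1$. Every estimator $\tilde g$, even one that knows all the parameters, satisfies*
$$\sup_{f\in\mathcal N}\mathbb P\big(\|\tilde g-\partial^mf\|_p\ge c\varphi_n\big)\ge1/8 .$$

**(c)** *In all other cases the inequality in (b) holds with $\varphi_n=1$, so no uniformly consistent estimator exists.*

### 1.3 Previous results and what is new

The best general results concern $m=0$. For direct observations, Goldenshluger and Lepski [8] found the polynomial order of the risk on these classes. Lepski and Willer [13, 14] extended this to convolution models and obtained optimal adaptation in the sparse zone. For $\tau\ge\tau_1$ the upper and lower bounds of these papers differ by logarithmic factors. Such gaps are already present in dimension one [9, 16].

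Optimal adaptation was also known in special cases:

* all $r_i=p$ [7], with deconvolution versions in [3, 17];
* $p=\infty$ [10];
* $p=2$ and equal $r_i$, on a cube [2].

Lepski [11] treated white noise on a cube, and posed the existence of optimally adaptive density estimators on $\mathbb R^d$ as Problem IV. Lepski and Willer [14] state the problem for bounded classes in the range $\tau\ge\tau_1$. They conjecture that their lower bounds are sharp. These bounds equal $\varphi_n$ without the factor $(\log n)^\Lambda$.

Our starting point is Lepski's proposal [12] to solve one easy estimation problem and reuse the solution for others. For derivatives he carried this out when all $r_i=p$ and either the $m_i$ or the $\beta_i$ are all equal. For contamination he needed all $r_i=p$, and $\alpha<1/2$ unless $p=2$. For pure deconvolution he needed $d=1$ and $p=2$.

The theorem adds three things.

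1. **Adaptation is free on the whole scale.** This includes the tail zone and both critical surfaces, with no upper bound on $\beta$ and with $r_i=1$ allowed.
2. **The minimax rate is determined everywhere.** The conjecture of [14] is true off the critical surfaces, and on them it is true exactly when $\Lambda=0$. For example, take direct observations, $m=0$, $d=\beta=r=1$ and $p=3/2$. The rate is $(\log n/n)^{1/3}$, rather than the conjectured $n^{-1/3}$.
3. **One estimator solves all these problems simultaneously.** This realizes the programme of [12] for all derivatives and all $L_p$-losses, under arbitrary anisotropic and inhomogeneous smoothness.

**Scope.** We assume boundedness, as in [8] and in the problem stated in [14]. For the usual Nikol'skii balls it is automatic when $R_0<1$ or some $r_i=\infty$. Unbounded classes have different rates (see [18]), and that part of Problem IV is not treated here. Condition (G1) is stronger than the noise condition used for the upper bounds in [14]. We do not track the dependence of constants on $L$ and $M$.

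**Sources of ideas.** Tensor-product wavelets for anisotropic estimation appear in [15]. Obtaining many losses from one shrinkage estimator, up to logarithms, is the theme of [4]. Extra logarithms at a critical index occur for Besov-norm losses in [5]. Our rule is related to false discovery rate thresholding [1], but it is not a threshold: it can delete a large coefficient and keep a smaller one. We estimate the noise by symmetrization, in the spirit of [6].

Throughout, $K=\log n$ and $n$ is large. We take $n$ even, discarding one observation if necessary. Constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on $n$, $f$ or running indices.

## 2. The estimator

Let $\psi^0,\psi^1$ be the Meyer scaling function and wavelet [19]. They are real Schwartz functions with compact spectrum, and $\mathcal F\psi^1$ vanishes on $[-2\pi/3,2\pi/3]$.

A *level* is a pair $(j,e)\in\mathbb N_0^d\times\{0,1\}^d$ with $e_i=1$ whenever $j_i>0$. We suppress $e$ from the notation, so each $j$ occurs at most $2^d$ times in a sum over levels. Write $2^jx=(2^{j_i}x_i)_i$ and, for $k\in\mathbb Z^d$,
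$$\psi_{jk}(x)=\prod_i\psi^{e_i}(2^{j_i}x_i-k_i),\qquad c_{jk}(g)=2^{|j|}\int g\,\psi_{jk}.$$
The $\psi_{jk}$ form an orthogonal basis of $L_2$, and $g=\sum c_{jk}(g)\psi_{jk}$.

At level $j$, give $\mathbb Z^d$ the measure $\operatorname{vol}_j(S)=2^{-|j|}\#S$. Norms of sequences refer to this measure. Since $\sum_k|\psi_{jk}|\lesssim1$ and $\int|\psi_{jk}|\lesssim2^{-|j|}$, Hölder's inequality gives
$$\|c_j(g)\|_s\lesssim\|g\|_s,\qquad \Big\|\sum_kc_k\psi_{jk}\Big\|_s\lesssim\|c\|_s\qquad(1\le s\le\infty).\tag{1}$$
The same bounds hold with any fixed Schwartz functions in place of $\psi^0,\psi^1$.

Put $v_j=2^{|j|}/n$, and call a level *active* if $v_j\le1/K$. For an active level define
$$y_{jk}=v_j\sum_{l=1}^n\psi_{jk}(Z_l),\qquad \eta_{jk}=2v_j\sum_{l=1}^n(-1)^l\psi_{jk}(Z_l),\qquad \hat M_j=1+\max_kv_j\sum_{l=1}^n|\psi_{jk}(Z_l)|.$$
With $\Phi(c,t)=\|(|c|-t)_+\|_1$, set
$$N_j(t)=\frac2t\Big[\Phi(\eta_j,t/2)+\kappa\sqrt{K/n}\Big]\,\mathbf 1\Big\{t\le\kappa\sqrt{\hat M_jv_jK}\Big\}.$$
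This nonincreasing function will bound the volume of the set on which the noise is at least $t$.

**The rule.** Keep a nonzero coefficient, that is, set $\hat\theta_{jk}=y_{jk}$, if
$$\operatorname{vol}_j\{k':|y_{jk'}|\ge|y_{jk}|\}>2N_j(|y_{jk}|/2).\tag{2}$$
Otherwise, and at all inactive levels, set $\hat\theta_{jk}=0$. Finally,
$$\hat q=\sum_{j,k}\hat\theta_{jk}\psi_{jk}.$$
So a coefficient is kept when there are more coefficients of at least its size than noise can explain. The sum is finite, because $y_j$ is summable and hence $\operatorname{vol}_j\{|y_j|\ge t\}=o(1/t)$ as $t\to0$.

Write $\theta_j=c_j(q)$ and $\xi_j=y_j-\theta_j$. The key property of the rule is an oracle inequality that involves no loss function.

**Lemma 1.** *If $j$ is active and $\operatorname{vol}_j\{|\xi_j|\ge t\}\le N_j(t)$ for all $t>0$, then for all $t>0$*
$$\operatorname{vol}_j\{|\hat\theta_j-\theta_j|\ge3t\}\le3\min\big(\operatorname{vol}_j\{|\theta_j|\ge t\},\ N_j(t)\big).$$

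*Proof.* Drop the index $j$. If some kept coefficient has modulus at least $2t$, let $s$ be the smallest such modulus, and put $V=\operatorname{vol}\{|y|\ge s\}$. By (2),
$$V\le\operatorname{vol}\{|\theta|\ge s/2\}+N(s/2)<\operatorname{vol}\{|\theta|\ge t\}+V/2.$$
Thus in all cases $\operatorname{vol}\{|\hat\theta|\ge2t\}\le2\operatorname{vol}\{|\theta|\ge t\}$. This gives the first bound.

If some deleted coefficient has modulus at least $2t$, let $s$ be the smallest such modulus. Since (2) fails for it,
$$\operatorname{vol}\{|y-\hat\theta|\ge2t\}\le\operatorname{vol}\{|y|\ge s\}\le2N(s/2)\le2N(t).$$
The second bound follows from $\hat\theta-\theta=(\hat\theta-y)+\xi$. ∎

## 3. Signal and noise

Let $\rho(x)=\prod_i(1+x_i^2)^{-1}$. It satisfies
$$\rho(x+y)\ge2^{-d}\rho(x)\rho(y).\tag{3}$$

**Lemma 2.** *For every level and $1\le s\le\infty$:*

1. $\|c_j(G*g)\|_s\lesssim2^{-\mu\cdot j}\|g\|_s$;
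2. $\|\mathcal D\sum_kc_k\psi_{jk}\|_s\lesssim2^{(m+\mu)\cdot j}\|c\|_s$;
3. $\int(G*\psi_{j0})^2/(G*\rho)\lesssim2^{-\gamma\cdot j}$.

*Proof.* Under (G0), parts 1 and 2 follow from (1) and Young's inequality. Part 3 follows from the Cauchy–Schwarz inequality $(G*\psi_{j0})^2\le(G*\rho)\,\big(G*(\psi_{j0}^2/\rho)\big)$ and from $\rho(x)\ge\rho(2^jx)$.

Under (G1), let $\Psi=\bigotimes_i\psi^{e_i}$. Take $\chi\in C_c^\infty$ equal to one on the spectrum of $\Psi$ and vanishing near $t_i=0$ whenever $e_i=1$. On its support, $1+|2^{j_i}t_i|\asymp2^{j_i}$. Therefore the functions
$$\big(2^{\mu\cdot j}\mathcal FG(2^jt)\big)^{\pm1}\chi(t)$$
and their derivatives of orders $\alpha\in\{0,1\}^d$ are bounded uniformly in $j$. By Plancherel's theorem, their inverse Fourier transforms $W_\pm$ satisfy $\int|W_\pm|^2/\rho\lesssim1$. Hence $\|W_\pm\|_1\lesssim1$.

On level $j$, the operator $G^{\pm1}$ acts as convolution with $2^{\mp\mu\cdot j}2^{|j|}W_\pm(2^j\cdot)$. This proves parts 1 and 2. The same argument with $\mathcal F\Psi$ in place of $\chi$ gives $\int(G*\psi_{j0})^2/\rho(2^j\cdot)\lesssim2^{-\gamma\cdot j}$. Part 3 follows, since $G*\rho\gtrsim\rho\ge\rho(2^j\cdot)$ by (3). ∎

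We use the classical Jackson operators. Take a real Schwartz function $w$ on $\mathbb R$ with integral one and spectrum in $[-1,1]$. At level $j$, put
$$P_if=f-(-1)^\ell\int\Delta^\ell_{2^{-j_i}h,\,i}f\ w(h)\,dh .$$
This is convolution in $x_i$ with the $2^{j_i}$-dilate of a fixed Schwartz kernel. Its multiplier is supported in $|t_i|\le2^{j_i}$. For $f\in\mathcal N$ we have $\|f-P_if\|_{r_i}\lesssim2^{-\beta_ij_i}$, and the same holds for $q$.

Put $f_{i,j}=f-P_if$ if $e_i=1$, and $f_{i,j}=f$ if $e_i=0$. Disjointness of spectra gives
$$\theta_j=c_j(G*f_{i,j}),\qquad \|f_{i,j}\|_{r_i}\lesssim2^{-\beta_ij_i}.\tag{4}$$
The function $f_{i,j}$ depends on the level only through $(j_i,e_i)$.

**Lemma 3.** *Let $q\le M$ be a density and let $\kappa\ge\kappa_0(Q,d)$. On an event $\Omega$ of probability at least $1-n^{-Q}$, for all active $j$ and all $t>0$,*
$$\operatorname{vol}_j\{|\xi_j|\ge t\}\le N_j(t)\le\frac2t\Big[\mathbb E\Phi(\eta_j,t/2)+2\kappa\sqrt{K/n}\Big]\mathbf 1\big\{t\le C\sqrt{v_jK}\big\}.\tag{5}$$

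*Proof.* There are $O(K^d)$ active levels. It therefore suffices to treat one level with failure probability $O(n^{-Q-1})$. Let $\kappa'=\kappa'(Q,d)$ be large.

*Volumes.* Write $\xi_j=(\xi'+\xi'')/2$ and $\eta_j=\xi'-\xi''$, where $\xi',\xi''$ are the independent centered errors of the two half-samples. Jensen's inequality gives
$$\mathbb E\Phi(\xi_j,t)\le\mathbb E\Phi(\xi',t)\le\mathbb E\Phi(\eta_j,t).$$
Changing one observation changes $\Phi(\xi_j,t)$ and $\Phi(\eta_j,t)$ by $O(1/n)$. By the bounded differences inequality, each is within $\kappa'\sqrt{K/n}$ of its mean, except with probability $2n^{-c\kappa'^2}$.

Both functions are nonincreasing in $t\ge0$ and vanish for $t\ge Cn$. Their means are continuous and $O(1)$. For each, choose $O(n)$ grid points between which its mean changes by at most $1/n$. A union bound and monotonicity bound the deviations by $(\kappa'+1)\sqrt{K/n}$, simultaneously for all $t$. If $\kappa\ge2\kappa'+2$, then
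$$\frac t2\operatorname{vol}_j\{|\xi_j|\ge t\}\le\Phi(\xi_j,t/2)\le\Phi(\eta_j,t/2)+\kappa\sqrt{K/n}\le\mathbb E\Phi(\eta_j,t/2)+2\kappa\sqrt{K/n}.$$

*The cutoff.* Put $p_k=\mathbb E|\psi_{jk}(Z_1)|$ and $M_j=1+2^{|j|}\max_kp_k$. Then $\sum_kp_k\lesssim1$ and $M_j\lesssim1+M$. Let $X_k$ be the centered version of either $\sum_l\psi_{jk}(Z_l)$ or $\sum_l|\psi_{jk}(Z_l)|$. Put $\lambda=(v_jK/M_j)^{1/2}\le1$.

The summands are bounded and have variance $O(p_k)$, so $\mathbb Ee^{\pm\lambda X_k}\le e^{C\lambda^2np_k}$. Also $\lambda^2np_k\le K$. Using $e^x-1\le xe^x$, we get
$$\sum_k\mathbb E(\cosh\lambda X_k-1)\le Cn^{1+C},$$
where $C$ depends only on $d$. By Markov's inequality, with the required probability,
$$v_j\max_k|X_k|\le v_j\kappa'K/\lambda=\kappa'\sqrt{M_jv_jK}.$$
The second choice of $X_k$ gives $|\hat M_j-M_j|\le\kappa'\sqrt{M_j}$. Hence $M_j\le(2+\kappa'^2)\hat M_j$ and $\hat M_j\le(1+\kappa')M_j$. The first choice then gives $\|\xi_j\|_\infty\le\kappa(\hat M_jv_jK)^{1/2}$, provided $\kappa\ge\kappa'(2+\kappa'^2)^{1/2}$. This proves (5). ∎

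Let $\omega(x)=\min(x,1/x)^{1/4}$. For $b>0$ define
$$\varepsilon(b)=\int q\,\omega(q/b),\qquad \zeta_j(b)=\max_i2^{-\beta_ij_i}b^{1/r_i-1}.$$
Roughly, $\varepsilon(b)$ is the mass that $q$ carries at heights near $b$. Since $\int q=1$,
$$\sum_l\varepsilon(b_l)\lesssim1\quad\text{if $(b_l)$ is comparable to a geometric progression of fixed ratio}\ne1.\tag{6}$$

**Lemma 4.** *Let $f\in\mathcal N$, let $j$ be active, and put $b=t^2/v_j$. For each fixed $s\ge2$,*
$$\frac{\mathbb E\Phi(\eta_j,t)}t\lesssim b^{-s/2},\qquad \frac{\mathbb E\Phi(\eta_j,t)}t\lesssim\frac1b\Big[\varepsilon(b)+\zeta_j(b)^{1/4}+\frac tb\Big].$$

*Proof.* Put $\bar q=2^{|j|}\rho(2^j\cdot)*q$ and $q_k=\bar q(2^{-j}k)$. Then $q_k\lesssim1$ and $2^{-|j|}\sum_kq_k\lesssim1$. Rosenthal's inequality gives
$$\mathbb E|\eta_{jk}|^s\lesssim(v_jq_k)^{s/2}+v_j^{s-1}q_k\qquad(s\ge2).$$
We have $(|x|-t)_+/t\le|x/t|^s$ for all $s\ge1$. Since $v_j\le1$, the first bound follows. Using the exponents $1$ and $3$ instead gives
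$$\frac{\mathbb E(|\eta_{jk}|-t)_+}t\lesssim\min\{(q_k/b)^{1/2},(q_k/b)^{3/2}\}+\frac{q_kt}{b^2}\le\frac{q_k}b\Big[\omega(q_k/b)+\frac tb\Big].$$

By (3), both $\bar q(x)/\bar q(y)$ and its reciprocal are at most $2^d/\rho(2^j(x-y))$. In particular, $\bar q$ is comparable to $q_k$ on the cell $2^{-j}(k+[0,1)^d)$. It therefore suffices to show that
$$X:=\int\bar q\,\omega(\bar q/b)\lesssim\varepsilon(b)+\zeta^{1/4},\qquad \zeta=\zeta_j(b).$$
Since $X\lesssim1$, we may assume $\zeta\le1$. The same ratio bound, together with $\int\rho^{3/4}<\infty$, gives
$$X=\iint q(y)\,2^{|j|}\rho(2^j(x-y))\,\omega(\bar q(x)/b)\,dx\,dy\le C_1\int q\,\omega(\bar q/b).\tag{7}$$

Put $P=P_1\cdots P_d$. Then $|Pq|\le C_2\bar q$. Telescoping gives $q-Pq=\sum_ig_i$ with $\|g_i\|_{r_i}\lesssim2^{-\beta_ij_i}$, so $\|g_i\|_{r_i}\le C_3\zeta b^{1-1/r_i}$. Let $g=\max_i|g_i|$. Split the right side of (7) into three regions.

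* Where $q\le\bar q/(2C_1)$, the contribution is at most $X/2$.
* Where $\bar q/(2C_1)<q\le2C_2\bar q$, it is $O(\varepsilon(b))$.
* Where $q>2C_2\bar q$, we have $\bar q\lesssim q\le2d\,g$. The part with $g\le C_3\zeta b$ contributes $O(\zeta^{1/4})$. The rest contributes at most a constant times
$$\sum_i\int|g_i|\mathbf 1\{|g_i|>C_3\zeta b\}\le\sum_{i:\,r_i<\infty}\|g_i\|_{r_i}^{r_i}(C_3\zeta b)^{1-r_i}\lesssim\zeta .$$

Absorbing $X/2$ into the left side finishes the proof. ∎

## 4. Proof of the upper bound

Assume $A>0$ and $\tau_0<\tau<1$. Then $p>1$ and $\varphi_n\ge n^{-\nu}$, with $\nu<1/2$. We work on $\Omega$ until the final paragraph of this section.

### 4.1 Constraints on the error

For a level $j$ and $a\in2^{\mathbb Z}$, put
$$u=u_j(a)=\operatorname{vol}_j\{2^{\mu\cdot j}|\hat\theta_j-\theta_j|\ge a\},\qquad b=na^22^{-\gamma\cdot j},$$
$$E_{j,a}=\mathcal D\sum_{k:\ a\le2^{\mu\cdot j}|\hat\theta_{jk}-\theta_{jk}|<2a}(\hat\theta_{jk}-\theta_{jk})\psi_{jk}.$$
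Only pairs $(j,a)$ with $u>0$ matter. By Lemma 2,
$$\|E_{j,a}\|_s\lesssim2^{m\cdot j}au^{1/s}\qquad(1\le s\le\infty).\tag{8}$$
Put $T=2^{m\cdot j}au^{1/p}$. We shall prove that $\sum E_{j,a}$ converges absolutely in $L_p$ and has norm $O(\varphi_n)$.

**Signal constraints.** We have
$$u\le3\operatorname{vol}_j\{2^{\mu\cdot j}|\theta_j|\ge a/3\}.\tag{9}$$
For active levels this is Lemma 1, and for inactive levels it is trivial. Chebyshev's inequality, Lemma 2 and (4) now give
$$S_i:=2^{\beta_ij_i}au^{1/r_i}\lesssim1,\qquad a\lesssim1,\qquad au\lesssim1.\tag{10}$$
There are two consequences:
$$au^{\tau_0}\lesssim1,\qquad a^2u\lesssim2^{-c|j|}.\tag{11}$$
If $R_0\ge1$, the first is just $a\lesssim1$. Otherwise use $(au^{\tau_0})^{H_0}=(2^{|j|}u)^{-1}\prod_iS_i^{1/\beta_i}$ and $u\ge2^{-|j|}$. For the second, write $a^2u=(au^{1/r_i})(au)^{1-1/r_i}a^{1/r_i}$ and choose $i$ with $j_i$ maximal.

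**Noise constraints.** Fix $s>2$. In the dense zone, take it so large that $(R+2/s)/(2+H)<\tau$. At active levels, Lemma 1 gives $u\le3N_j(t)$ with $t=a2^{-\mu\cdot j}/3$, and $t^2/v_j=b/9$. By (5), $u>0$ therefore forces $b\lesssim K$.

Call $(j,a)$ *exceptional* if $2^{|j|}<K^{s+2}$ and, at this $t$, the second term in the bracket in (5) is the larger one. For such pairs, both $a$ and $au$ are $O(K^Cn^{-1/2})$. Since $T=2^{m\cdot j}a^{1-1/p}(au)^{1/p}$ and $p>1$, the sum of $T$ over exceptional pairs is $O(K^{C'}n^{-1/2})=O(\varphi_n)$.

Call the other pairs with $u>0$ *regular*. They satisfy
$$b\lesssim K,\qquad bu\lesssim1,\qquad bu^{2/s}\lesssim1,\tag{12}$$
$$bu\lesssim\varepsilon(b)+\zeta_j(b)^{1/4}+a/b+1/K.\tag{13}$$
For active levels this follows from (5) and Lemma 4, once we bound the contribution of the second term in (5). If $2^{|j|}<K^{s+2}$, that term is dominated by the first. Otherwise its contribution to $u$ is of order $(K2^{-|j|}/b)^{1/2}$. Because $b\lesssim K$, this is $O\big(K^{-1}\min(b^{-1},b^{-s/2})\big)$.

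At inactive levels, $b\le Ka^2$ and $2^{|j|}>n/K$. There (12) and (13) follow from $a\lesssim1$ and (11).

We will use two identities, the second valid for every $x$:
$$T=(au^\tau)^A\prod_iS_i^{m_i/\beta_i},\qquad a^{2+H}u^{R+x}=\frac{bu^x}n\prod_iS_i^{\gamma_i/\beta_i}.\tag{14}$$

### 4.2 The three open zones

We use an elementary summation principle. Let $X_1,\dots,X_k$ be positive functions on $\mathbb Z^k$ whose logarithms are affine, with fixed, linearly independent linear parts. Then any fixed product of positive powers of all the $X_i$ has sum $O(1)$ over the set where all $X_i\le C$. This is uniform in the constant terms. Indeed, each unit cube contains $O(1)$ of the points $(\log X_i)_i$, so the sum is bounded by a product of geometric series.

In each zone choose two quantities $X',X''$ and exponents $\tau'<\tau<\tau''$ as follows.

| Zone | $X'$ | $\tau'$ | $X''$ | $\tau''$ |
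|---|---|---|---|---|
| sparse | $au^{\tau_0}$ | $\tau_0$ | $b/K$ | $\tau_1$ |
| dense | $bu^{2/s}$ | $(R+2/s)/(2+H)$ | $bu$ | $\tau_2$ |
| tail | $bu$ | $\tau_2$ | $au$ | $1$ |

Write $au^\tau$ as a weighted geometric mean of $au^{\tau'}$ and $au^{\tau''}$. By (14), $T/\varphi_n$ is then exactly a product of positive powers of $S_1,\dots,S_d,X',X''$. On regular pairs all these quantities are $O(1)$, by (10)–(12).

Their logarithms are affine in $(j,\log_2a,\log_2u)$. The linear parts are independent: by (14), the quantities determine $au^{\tau'}$ and $au^{\tau''}$, hence $a$ and $u$, and then $j$. Rounding $\log_2u$ down changes only constants. The summation principle gives $\sum T\lesssim\varphi_n$ over regular pairs, and (8) completes these cases.

This argument also covers $p=\infty$, $\tau=\tau_1$. In that case $\tau\le0\le\tau_1$ forces all $r_i=\infty$. We have $T/\varphi_n=(b/K)^\nu\prod_iS_i^{w_i}$, and we sum over $(j,\log_2a)\in\mathbb Z^{d+1}$.

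### 4.3 The critical surfaces

In the remaining cases $p<\infty$ and $\tau=(R+\iota)/(2+H)$ with $\iota\in\{0,1\}$. Here $0<\tau<1$, since $R=0$ would give $\tau=1/(Ap)$.

For small $c>0$, write $au^\tau=(a^2u)^c(au)^{\tau-c}a^{1-\tau-c}$. Then (10), (11) and (14) give $T\lesssim(a2^{-|j|})^{c'}$. So $\sum E_{j,a}$ converges absolutely, and the terms with $a<n^{-C}$ contribute $O(1/n)$ if $C$ is large. Only $O(K)$ values of $a$ remain. Sums over $a$ below run over these values.

Put $I=\{i:1/r_i=\tau\}$ and $R_I=\sum_{i\in I}\gamma_i/(\beta_ir_i)$. Let $K_i=K$ for $i\in I$, and $K_i=1$ otherwise. Define $U=U(a)>0$ and $J=J(a)\in\mathbb R^d$ by
$$(aU^\tau)^{2+H}=K^{1-2\iota-R_I}/n,\qquad 2^{-\beta_iJ_i}=a(K_iU)^{1/r_i}.\tag{15}$$
Thus $U$ is proportional to $a^{-1/\tau}$. Each $J_i$ is affine in $\log a$, and is constant exactly when $i\in I$. Substitution, using $\sum_iw_i/r_i=1/p-\nu\iota$, gives
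$$na^22^{-\gamma\cdot J}=\begin{cases}K,&\iota=0,\\1/(KU),&\iota=1,\end{cases}\qquad 2^{m\cdot J}aU^{1/p}=K^{-1/p}\varphi_n.\tag{16}$$

We group the regular pairs along translates of this line. Fix $h\in\mathbb Z^d$ and a type $e$, and put $j(a)=\lfloor J(a)\rfloor+h$. Let $u(a)=u_{j(a)}(a)$ and $E_a=E_{j(a),a}$ if this defines a regular pair. Otherwise let both be zero. Put
$$z=\frac1K\sum_a\frac{u(a)}{U(a)}.$$
We may assume $z>0$. All constants below are independent of $h$.

**Step 1: the norm of one group.** By (16), the numbers $\alpha_a=2^{m\cdot(J+h)}a$ form a geometric progression of fixed ratio different from one. By (8), $|E_a|\lesssim\alpha_a$. Consequently, pointwise,
$$\Big(\sum_a|E_a|\Big)^p\lesssim\sum_a\alpha_a^{p-1}|E_a|.$$
To see this, call the right side $W^p$. The terms $|E_a|$ with $\alpha_a\le W$ sum to $O(W)$, and the others sum to at most $W$. Now integrate, and use $\|E_a\|_1\lesssim\alpha_au(a)$ and (16):
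$$\Big\|\sum_aE_a\Big\|_p\lesssim\varphi_n\,2^{m\cdot h}z^{1/p}.\tag{17}$$

**Step 2: $V_i:=2^{\beta_ih_i}z^{1/r_i}\lesssim1$ for $1\le i\le d$.** For $i\notin I$, (10) and (15) give $2^{\beta_ih_i}(u(a)/U(a))^{1/r_i}\lesssim1$ whenever $u(a)>0$. The claim follows because there are $O(K)$ terms.

For $i\in I$ we have $1<r_i<\infty$, and the function $g=f_{i,j(a)}$ in (4) does not depend on $a$. Split $g$ at height $ca$, with $c$ small. Apply part 1 of Lemma 2 in $L_\infty$ to the small part and in $L_1$ to the large part. By (9),
$$u(a)\lesssim a^{-1}\int|g|\mathbf 1\{|g|>ca\}.$$
Summing over dyadic $a$ gives
$$\sum_aa^{r_i}u(a)\lesssim\|g\|_{r_i}^{r_i}\lesssim2^{-\beta_ir_i(J_i+h_i)}.$$
By (15), the left side equals $2^{-\beta_ir_iJ_i}z$. This proves the claim.

**Step 3: $V_0:=2^{-\gamma\cdot h}z^\iota\lesssim1+|h|$.** If $\iota=0$, then $b\asymp2^{-\gamma\cdot h}K$ by (16), and (12) applies.

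If $\iota=1$, then $b=b(a)\asymp2^{-\gamma\cdot h}/(KU(a))$. Hence $V_0\asymp\sum_ab(a)u(a)$. Also, (15) gives $\zeta_{j(a)}(b)\lesssim2^{C|h|}a/b$. Combining (13) with $bu\lesssim1$ and $au\lesssim1$ yields
$$bu\lesssim\varepsilon(b)+\frac1K+\min\Big\{1,\ \frac ba,\ \Big(2^{C|h|}\frac ab\Big)^{1/4}\Big\}.$$
Since $0<\tau<1$, both $b$ and $a/b$ are comparable to geometric progressions of fixed ratios different from one. By (6), the first two terms sum to $O(1)$. The last sums to $O(1+|h|)$.

**Step 4: summing the groups.** Direct calculation gives
$$2^{m\cdot h}z^{1/p}=V_0^\nu\prod_{i=1}^dV_i^{w_i},\qquad z^{R+\iota}=V_0\prod_{i=1}^dV_i^{\gamma_i/\beta_i}.$$
Since $R+\iota>0$, the second identity shows that $\log z$, and then $h$, are linear functions of $(\log V_0,\dots,\log V_d)$. Hence $\max_i|\log V_i|\ge c|h|$. By Steps 2 and 3, all the $V_i$ are $O(1+|h|)$. For large $|h|$, one of them must therefore be at most $e^{-c|h|}$.

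The first identity now bounds (17) by a constant times $\varphi_n(1+|h|)^Ce^{-c'|h|}$. Summing over $h$ and $e$ gives $O(\varphi_n)$.

### 4.4 Conclusion of (a)

Before $\mathcal D$ is applied, the series defining the $E_{j,a}$ converges in $L_2$ to $\hat q-q$. The multiplier of $\mathcal D$ is locally bounded. Testing against Schwartz functions with compact spectrum therefore identifies the $L_p$-sum of the $E_{j,a}$ as $\mathcal D\hat q-\partial^mf$. This proves that $\partial^mf\in L_p$, and gives the bound on $\Omega$.

For every sample, $\|y_j\|_1\lesssim1$ and $\|y_j\|_\infty\lesssim n$ at active levels. Lemma 2 gives $\|\mathcal D\hat q\|_p\lesssim n^{2+|m|+|\mu|}$. Since $\Omega$ is nonempty, $\|\partial^mf\|_p$ obeys the same bound. Under the stated condition on $Q$, the complement of $\Omega$ thus contributes $O(n^{-s})$ to the $s$-th moment. ∎

## 5. Proof of the lower bounds

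One construction covers all cases. It superposes $Y$ independent perturbations, with amplitudes $a_l$, volumes $U_l$ and resolutions $J^l$.

**Lemma 5.** *Let $1\le Y\lesssim K$, with $Y=1$ if $p=\infty$. Suppose that $a_l,U_l>0$ and $J^l\in[0,\infty)^d$, for $1\le l\le Y$, satisfy the following conditions.*

**(L1)** *$U_l2^{|J^l|}\ge1$ and $2^{J_1^l}\ge Y$.*

**(L2)** *One of the following holds for all $l$:*

* *(sparse) $U_l\le n^{-c}$, $\ a_l\lesssim1$, and $na_l^22^{-\gamma\cdot J^l}\lesssim K$;*
* *(spread) $U_l\ge1$, and both $a_l$ and $na_l^22^{-\gamma\cdot J^l}$ are $O(1/(YU_l))$.*

**(L3)** *For each $i$, one of the following holds:*

* *$2^{\beta_iJ_i^l}a_lU_l^{1/r_i}\lesssim1$ for all $l$, and each unit interval contains $J_i^l$ for $O(1)$ values of $l$;*
* *$r_i<\infty$, the number $J_i^l=J_i$ does not depend on $l$, and $2^{\beta_iJ_i}\big(\sum_la_l^{r_i}U_l\big)^{1/r_i}\lesssim1$.*

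*Then the inequality in (b) holds with $\varphi_n$ replaced by the ordinary $\ell_p$-norm of the vector $\big(2^{m\cdot J^l}a_lU_l^{1/p}\big)_{l\le Y}$.*

*Proof.* **Geometry.** For the $l$-th perturbation use the level $j=\lceil J^l\rceil$, of type $(1,\dots,1)$. Place it in the slab $D_l=[x_l,x_l+W_l)\times[0,1)^{d-1}$, chosen as follows.

* In the sparse case take $W_l=1/Y$, $x_l=(l-1)/Y$ and $\Gamma_l=\lfloor W_l/(2U_l)\rfloor\ge n^{c/2}$.
* In the spread case take $W_l=8U_l$ and $\Gamma_l=4$, with the $x_l$ very far apart.

By (L1), $D_l$ contains at least $W_l2^{|j|}/2$ grid points $2^{-j}k$. Among them select $\lfloor U_l2^{|j|}\rfloor\asymp U_l2^{|j|}$ disjoint blocks of $\Gamma_l$ points each.

Put $b_l=1/(YW_l)$ and $\rho_l(y)=\rho((y_1-x_l)/W_l,y_2,\dots,y_d)$. For any fixed Schwartz function $\Psi$,
$$\sum_{k:\,2^{-j}k\in D_l}|\Psi(2^j\cdot-k)|\lesssim\rho_l,\qquad \sum_l\rho_l\lesssim1.\tag{18}$$
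The first bound uses $2^{j_1}W_l\ge1$.

Let $f_0=\rho$ in the sparse case, and $f_0=\sum_lb_l\rho_l$ in the spread case. In both cases $\|f_0\|_1+\|f_0\|_\infty\lesssim1$, and every fixed derivative of $f_0$ is $O(f_0)$. Moreover,
$$\sum_la_l\rho_l\lesssim f_0,\qquad b_l\,\rho(\cdot-x)\lesssim f_0\quad(x\in D_l).\tag{19}$$

**The densities.** A configuration $\sigma$ chooses one point from each block. Let $g_\sigma$ be the sum of the corresponding functions $a_l\psi_{jk}$. Let $F$ be a fixed Gaussian density, wide enough to lie in the class with constants $L/2$ and $M/2$. For a small fixed $\delta>0$, put
$$f_\sigma=\Big(1-\delta\int f_0\Big)F+\delta f_0+\delta^2g_\sigma .$$
We have $\int g_\sigma=0$, and $|g_\sigma|\lesssim f_0$ by (18) and (19). So $f_\sigma$ is a density with $\delta f_0/2\le f_\sigma\le M$.

Under the first alternative of (L3), (1) gives
$$\|\Delta_{h,i}^\ell g_\sigma\|_{r_i}\lesssim\sum_l\min(1,|h|2^{J_i^l})^\ell\,2^{-\beta_iJ_i^l}\lesssim|h|^{\beta_i}.$$
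Under the second alternative, (18) and Hölder's inequality bound the $L_{r_i}$-norms of both $g_\sigma$ and $2^{-\ell J_i}\partial_i^\ell g_\sigma$ by $C(\sum_la_l^{r_i}U_l)^{1/r_i}\lesssim2^{-\beta_iJ_i}$. This gives the same conclusion. Also $\|\Delta^\ell_{h,i}f_0\|_{r_i}\lesssim\min(1,|h|^\ell)$. Thus $f_\sigma\in\mathcal N$ for small $\delta$.

**Testing one block.** Suppose $\sigma$ and $\sigma'$ differ only in one block of $D_l$. By (19), part 3 of Lemma 2 and (L2),
$$n\,\mathrm{KL}(G*f_\sigma,G*f_{\sigma'})\le n\int\frac{(G*f_\sigma-G*f_{\sigma'})^2}{G*f_{\sigma'}}\lesssim\delta^3\,\frac{na_l^22^{-\gamma\cdot j}}{b_l}\lesssim\delta^3\log\Gamma_l .$$
For small $\delta$, the left side is at most $\frac14\log\Gamma_l$. Draw $\sigma$ uniformly and condition on all the other blocks. By Fano's inequality, every decoder errs on the given block with probability at least
$$1-\frac{\frac14\log\Gamma_l+\log2}{\log\Gamma_l}\ge\frac14.$$

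**From estimation to decoding.** Since $\mathcal F\psi^1$ vanishes near zero, $\psi^1$ has Schwartz antiderivatives of all orders. Define $\tilde\psi_{jk}$ as $\psi_{jk}$, but with the $m_i$-th antiderivative in coordinate $i$ and an overall factor $(-1)^{|m|}$. By integration by parts and orthogonality, for each point of a block in $D_l$,
$$2^{|j|}\int\tilde\psi_{jk}\,\partial^mg_\sigma=2^{m\cdot j}a_l\,\mathbf 1\{\sigma\text{ chooses this point}\}.$$

Given an estimator $\tilde g$, subtract the known function $\partial^m(f_\sigma-\delta^2g_\sigma)$. In each block, choose the point at which the integral of the result against $\tilde\psi_{jk}$ is largest. An error in that block forces
$$\Big|2^{|j|}\int(\tilde g-\partial^mf_\sigma)\tilde\psi_{jk}\Big|\ge\tfrac12\delta^22^{m\cdot j}a_l$$
at one of its points. For $p<\infty$, Hölder's inequality and (18) then give
$$\|\tilde g-\partial^mf_\sigma\|_p^p\gtrsim\sum_{\text{wrong blocks}}2^{-|j|}(2^{m\cdot j}a_l)^p .$$
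The same sum over all blocks is comparable to $\sum_l(2^{m\cdot J^l}a_l)^pU_l$. The weighted fraction of wrong blocks lies in $[0,1]$ and has mean at least $1/4$. It is therefore at least $1/8$ with probability at least $1/8$. For $p=\infty$, a single wrong block suffices. ∎

### Proof of (b) and (c)

First take $Y=1$, and define $J$ by $2^{-\beta_iJ_i}=aU^{1/r_i}$. Then (L3) holds, and
$$na^22^{-\gamma\cdot J}=na^{2+H}U^R,\qquad U2^{|J|}=a^{-H_0}U^{1-R_0}.$$
Consider three choices of $(a,U)$:

1. $aU^{\tau_0}=1$ and $aU^{\tau_1}=(K/n)^{1/(2+H)}$;
2. $U=1$ and $a=n^{-1/(2+H)}$;
3. $aU=1$ and $aU^{\tau_2}=n^{-1/(2+H)}$.

In the first choice, $U\le n^{-c}$, $a\le1$ and $a^{-H_0}U^{1-R_0}\ge1$. So $J\ge0$, and (L1) and the sparse version of (L2) hold. In the other two choices, $U\ge1$ and $aU\le1$. So again $J\ge0$, and (L1) and the spread version of (L2) hold.

Lemma 5 gives the lower bound
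$$a^AU^{1/p-\sum_im_i/(\beta_ir_i)},$$
which equals $(aU^\tau)^A$ when $A>0$. The three choices give $\varphi_n$ in the sparse, dense and tail zones respectively. The first choice also covers $p=\infty$, $\tau=\tau_1$.

The lower bound is at least one in the following cases: for choice 2 if $A\le0$; for choice 1 if $A>0$ and $\tau\le\tau_0$; and for choice 3 if $A>0$ and $\tau\ge1$. This proves (c).

On the critical surfaces with $p<\infty$, use the triples $(a,U(a),J(a))$ from (15). For a small fixed $c>0$, take all dyadic $a$ such that
$$n^{-2c}\le U(a)\le n^{-c}\quad\text{if }\iota=0,\qquad 1\le U(a)\le n^c\quad\text{if }\iota=1.$$
There are $Y\asymp K$ of them. Put $c_1=1/(4+2H)$. If $c$ is small, (15) gives $aK\max(1,U)\le n^{-c_1}$, and hence $2^{J_i}\ge n^{c_1/\beta_i}$. This gives (L1) once $2c\le c_1H_0$. Together with (16), it also gives (L2).

By (15), the first alternative of (L3) holds for $i\notin I$, and the second holds for $i\in I$. Finally, by (16), the lower bound from Lemma 5 is
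$$Y^{1/p}K^{-1/p}\varphi_n\asymp\varphi_n .$$
This completes the proof of the theorem. ∎
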